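\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathbb A}
\newcommand{\gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}

\begin{document}
\title[Incidence stratifications along nodal curves]{Log resolution of incidence stratifications along nodal curves, with an application to Poisson structures}
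\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14E15, 14M25, 53D17}
\keywords{Hilbert scheme, nodal curve, Fitting ideal, toroidal embedding, log crepant resolution, Poisson structure}

\begin{abstract}
A curve on a smooth surface stratifies the Hilbert scheme of points by length of intersection. For a smooth curve, Ran resolved this stratification by successive blowups. We show, in every characteristic, that it has a log crepant log resolution if and only if the curve is at worst nodal. The resolution comes from an explicit blowup of relative Fitting ideals, which turns out to be toroidal. It follows that the Poisson structure on the Hilbert scheme of a surface with nodal anticanonical curve lifts to a log symplectic structure with simple normal crossings.
\end{abstract}
\maketitle

Let $Y$ be a curve on a smooth surface $X$, and let $H=X^{[n]}$ be the Hilbert scheme of $n$ points. The subschemes meeting $Y$ in length at least $j$ form a closed stratum $I^j_Y$, and we obtain the \emph{incidence stratification}
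\[I^n_Y\subset I^{n-1}_Y\subset\dots\subset I^1_Y=D\subset H,\]
in which $D$ is a divisor. For $Y$ smooth, Ran \cite{ran} proved that blowing up the strata in order of increasing dimension gives a log resolution. A similar theorem for spaces of polynomials is due to Hu, Lin and Shao \cite{hls}. Ran's resolution has a property that does not come with resolutions in general, and which underlies its use in Poisson geometry \cite{ran-poisson}: it is log crepant. By a \emph{log crepant resolution} of $(H,D)$ we mean a projective birational morphism $\pi:\tilde H\to H$, an isomorphism off $D$, such that $\tilde H$ is smooth, $\tilde D=\pi^{-1}(D)_{\mathrm{red}}$ has simple normal crossings, and
\[K_{\tilde H}+\tilde D=\pi^*(K_H+D).\]

In this paper we find all the curves for which such a resolution exists: \emph{they are exactly the curves with at worst nodes}. For these we construct one on which every stratum becomes a divisor; see Theorem \ref{main}. The stratified blowup will not do, as it is singular already for two points and one node. Instead we blow up certain Fitting ideals that compare the intersection of a subscheme with $Y$ to its intersections with the branches of $Y$. The result is toroidal, and for smooth connected $Y$ it is Ran's space. An application to Poisson structures is given in Corollary \ref{poisson}.

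The nodal case has been studied from other points of view. Rajchgot \cite{raj} investigated the subvarieties compatible with the Frobenius splitting defined by $D$, for $Y$ the coordinate axes in the plane. Matviichuk, Pym and Schedler \cite{mps} found local normal forms and toric degenerations for the Poisson structure of $X^{[n]}$, and proved that it is holonomic for all $n$ exactly when the anticanonical curve is nodal. Log Calabi--Yau compactifications of $(\gm^2)^{[n]}$ with dlt singularities appear in \cite{mms}. Expanded degenerations \cite{lw,mr,st} give models with normal crossings, but these are Deligne--Mumford stacks, and in general they map only to the symmetric product and not to $X^{[n]}$. None of these works yields a log resolution of $(H,D)$.

Our starting point, in \S\ref{pairs}, is an elementary result on the minors of two matrices and their product. It is a version of Lafforgue's theorem that his compactification of $PGL_n^3/PGL_n$ is toroidal \cite{laf}; see also Faltings \cite{fal} for toroidal resolutions of matrix equations. We give a direct proof because we need the Jacobian. The proof uses the coordinates of Fock and Goncharov \cite{fg} and the hive inequalities of Knutson and Tao \cite{kt}, whose relation to triples of lattices is known from \cite{kam,gs,lo}. In \S\ref{commuting} we regard the equation $AB=BA$ as gluing two triangles into a torus, in the spirit of \cite{fg}, and show that the logarithmic differential of the gluing equations has constant rank wherever there is a cyclic vector. This is the main step. In \S\ref{general} we pass to an arbitrary nodal curve.

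The ground field $\kk$ is algebraically closed, of any characteristic. A normal variety $W$ with a reduced divisor $\partial W$ is \emph{toroidal} if, \'etale locally, it has a smooth morphism to a normal toric variety under which $\partial W$ is the preimage of the toric boundary. Equivalently, it is log smooth over $\kk$ \cite{kato1,kato2}. The sheaves $\Omega^1_W(\log)$ and $T_W(-\log)$ are then locally free, and $\det\Omega^1_W(\log)=\cO(K_W+\partial W)$. A \emph{monomial} is a locally defined rational function that is a unit off $\partial W$; \'etale locally it is a unit times a character. We use two standard facts \cite{kkms,kato2,niz}.
\begin{itemize}
\item[(T1)] The normalized blowup of $W$ in an ideal locally generated by monomials is toroidal, and its logarithmic cotangent sheaf is the pullback of that of $W$.
\item[(T2)] A suitable sequence of such blowups makes $W$ smooth, with a simple normal crossing boundary.
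\end{itemize}
If $\pi:W\to V$ is a birational morphism to a smooth variety, let $J(W/V)$ be the ideal generated by the determinant of $T_W(-\log)\to\pi^*T_V$. Thus $K_W+\partial W=\pi^*(K_V+D)$ means that $J(W/V)=\cO(-\pi^*D)$.

\section{Mixed minors of two matrices}\label{pairs}
Let $G=GL_n$, let $\fg$ be the space of $n\times n$ matrices, and let $N\subset G$ be the upper unitriangular group, with its invariant volume form $du$. For a matrix $A$, let $\fd_j(A)$ be the ideal of $j\times j$ minors, and let $d_j(A)$ be the minor in the last $j$ rows and first $j$ columns. Put
\[\fk(A)=\prod_{j=1}^{n-1}\fd_j(A),\qquad \kappa(A)=\prod_{j=1}^{n-1}d_j(A).\]

We first recall the classical case of one matrix. Let $\Gamma_1$ be the blowup of $\fg$ in $\prod_j\fd_j$, the space of complete collineations, with boundary $\det A=0$. It is covered by the $G^2$-translates of the open set where $d_j$ generates $\fd_j$ for every $j$. There Gaussian elimination gives
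\[A=u\,a\,u',\qquad u,u'\in N,\]
where $a$ is antidiagonal, with entry $a_j=t_1\cdots t_j$ in column $j$. This identifies the open set with $N\times\A^n\times N$, the boundary being $t_1\cdots t_n=0$. The $j$-th step of the elimination has Jacobian $\pm a_j^{2(n-j)}$, so
\begin{equation}\label{gauss}
dA=\pm\det(A)\,\kappa(A)^2\,du\wedge du'\wedge\bigwedge_j\dlog a_j,\qquad J(\Gamma_1/\fg)=\det(A)\,\fk(A)^2.
\end{equation}
For $E\in\fg$, the vector fields $A\mapsto EA$ and $A\mapsto AE$ lift to logarithmic vector fields $\ell(E)$ and $r(E)$ on $\Gamma_1$. These generate $T_{\Gamma_1}(-\log)$; on the chart above, upper triangular $E$ already suffice.

Now take two matrices $A,B$, and put $P_0=1$, $P_1=A$, $P_2=AB$. For $\alpha=(\alpha_0,\alpha_1,\alpha_2)\in\mathbb N^3$ with $|\alpha|=n$, let $\fa_\alpha(A,B)$ be the ideal generated by the determinants made of $\alpha_s$ columns of $P_s$, $s=0,1,2$. Let $\Delta_\alpha$ be the one that uses the first $\alpha_s$ columns of each $P_s$. These ideals are invariant under the action
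\begin{equation}\label{action}
(A,B)\mapsto(g_0Ag_1^{-1},\,g_1Bg_2^{-1})
\end{equation}
of $G^3$, and the $\Delta_\alpha$ are invariant under $N^3$. Note that
\begin{equation}\label{edges}
\fa_{n-j,j,0}=\fd_j(A),\qquad \fa_{0,n-j,j}=\det(A)\,\fd_j(B),\qquad \fa_{n-j,0,j}=\fd_j(AB),
\end{equation}
and the same formulas hold with $\Delta$ and $d_j$ in place of $\fa$ and $\fd_j$.

We need a criterion for $\Delta_\alpha$ to generate $\fa_\alpha$, and we state it in a form suited to induction. Let $R$ be a subring of a field $F$, and $V$ an $n$-dimensional $F$-vector space with a volume form $\det$. For $s=0,1,2$, let $L_s\subset V$ be an $R$-submodule containing vectors $p^s_1,\dots,p^s_n$. Write $p_\alpha$ for the list made of the first $\alpha_s$ vectors $p^s_i$, $s=0,1,2$, and assume that $\Delta_\alpha:=\det(p_\alpha)\ne0$ whenever $|\alpha|=n$. Let $\fa_\alpha\subset F$ be the $R$-module spanned by the determinants of lists with $\alpha_s$ vectors from $L_s$. Let $\ep_0,\ep_1,\ep_2$ be the standard basis of $\mathbb N^3$. For $|\beta|=n-1$, consider the condition
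\[(*)_{\beta,s}\qquad\qquad \det(p_\beta,L_s)\subset R\,\Delta_{\beta+\ep_s}.\]
For $|\gamma|=n-2$ and $\{s,t,t'\}=\{0,1,2\}$, define the \emph{rhombus ratio}
\[\rho_{\gamma,s}=\frac{\Delta_{\gamma+2\ep_s}\,\Delta_{\gamma+\ep_t+\ep_{t'}}}{\Delta_{\gamma+\ep_s+\ep_t}\,\Delta_{\gamma+\ep_s+\ep_{t'}}}.\]

\begin{lem}\label{hive}
{\rm(i)} All the conditions $(*)$ hold if and only if all rhombus ratios lie in $R$ and, for each $s$, there is a $t\neq s$ such that $(*)_{\beta,s}$ holds whenever $\beta_t=0$.

{\rm(ii)} In that case $\fa_\alpha=R\Delta_\alpha$ for all $\alpha$. Moreover, if $|\beta|=n-1$ and $c_s=\Delta_{\beta+\ep_s}^{-1}$, then
\begin{equation}\label{convex}
c^\alpha\fa_\alpha\subset c^\beta R\ \text{ for all $\alpha$, with equality for }\alpha=\beta+\ep_0,\ \beta+\ep_1,\ \beta+\ep_2.
\end{equation}
\end{lem}
\begin{proof}
(i) Fix $s$ and put $\psi_\beta=\det(p_\beta,\cdot)/\det(p_\beta,p^s_{\beta_s+1})$, so that $(*)_{\beta,s}$ says $\psi_\beta(L_s)\subset R$. The three-term Pl\"ucker relation in the plane $V/\langle p_\gamma\rangle$ reads
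\[\psi_{\gamma+\ep_t}-\psi_{\gamma+\ep_{t'}}=\pm\rho_{\gamma,s}\,\psi_{\gamma+\ep_s}.\]
Evaluating at $p^s_{\gamma_s+2}$ proves `only if'. The converse follows from the same relation by induction on $\beta_t$.

(ii) Fix $\beta$. Multiplying $L_s$ and the $p^s_i$ by $c_s$ preserves $(*)$ and makes the three $\Delta_{\beta+\ep_s}$ equal. Both assertions therefore follow from this claim: \emph{if the three $\Delta_{\beta+\ep_s}$ agree up to sign, then each list $p_{\beta+\ep_r}$ is an $R$-basis of $L_0+L_1+L_2$.} It is enough to prove this for one $r$, since the three lists have the same determinant up to sign. Let $\Lambda$ be the $R$-span of $p_{\beta+\ep_r}$.

We use induction on $n$, the case $n=1$ being $(*)$ itself. If $\beta_s>0$, the hypotheses pass to $V/Fp^s_1$, with volume form $\det(p^s_1,\cdot)$ and index $\beta-\ep_s$. Hence
\[L_0+L_1+L_2\subset\Lambda+Fp^s_1.\]
If this applies to two values of $s$ we are done, because both vectors $p^s_1$ belong to the basis of $\Lambda$.

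Otherwise $\beta=(n-1)\ep_s$, and we take $r=s$, so that $\Lambda\subset L_s$. Let $t\ne s$, let $v\in L_s+L_t$, and write $v=fp^s_1+\lambda$ with $f\in F$, $\lambda\in\Lambda$. We must show $f\in R$. Put $\phi=\det(p_{(n-1)\ep_t},\cdot)$ and $\delta_m=\Delta_{(n-m)\ep_s+m\ep_t}$. Then $\phi(p^s_1)=\pm\delta_{n-1}$, and $(*)$ gives $\phi(L_s)\subset R\delta_{n-1}$ and $\phi(L_t)\subset R\delta_n$. Now $\delta_1/\delta_0=\pm1$, and
\[\delta_{m-1}\delta_{m+1}/\delta_m^2=\rho_{\gamma,s}\,\rho_{\gamma,t}\in R\qquad\text{for }\gamma=(n-m-1)\ep_s+(m-1)\ep_t.\]
So $\delta_n\in R\delta_{n-1}$, and $f=\pm(\phi(v)-\phi(\lambda))/\delta_{n-1}\in R$.
\end{proof}

Let $\Gamma_2$ be the normalized blowup of $\fg^2$ in $\prod_\alpha\fa_\alpha(A,B)$, with boundary $\det(AB)=0$. The group $G^3$ acts on it, and by \eqref{edges} the maps $A$, $B$ and $AB$ lift to morphisms $\Gamma_2\to\Gamma_1$.

\begin{prop}\label{triangle}
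The variety $\Gamma_2$ is toroidal, and
\[J(\Gamma_2/\fg^2)=\det(AB)\,\fk(A)\,\fk(B)\,\fk(AB).\]
\end{prop}
\begin{proof}
Let $\Gamma_2^\circ$ be the affine open set where $\Delta_\alpha$ generates $\fa_\alpha$ for all $\alpha$. Each of the determinants defining $\fa_\alpha$ is, up to sign, a translate of $\Delta_\alpha$ by permutation matrices. Since $G^3$ is irreducible, a general element of it moves any given point into $\Gamma_2^\circ$. So it suffices to treat $\Gamma_2^\circ$.

Over the function field $F$ of $\fg^2$, write $A=u_1au_2$ and $B=u_3bu_4$, with $u_i\in N$ and $a,b$ antidiagonal. Consider the lattice of formal Laurent monomials in the $\Delta_\alpha$, $\alpha\neq(n,0,0)$; the omitted one equals $1$. Let $\Sigma$ be the saturation in this lattice of the monoid generated by the rhombus ratios and by
\[d_1(A)=\Delta_{n-1,1,0},\qquad d_1(B)=\Delta_{0,n-1,1}/\Delta_{0,n,0}.\]
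Let $R\subset F$ be the $\kk$-algebra generated by $\Sigma$ and the entries of $u_1,u_3,u_4$. We claim that $R=\cO(\Gamma_2^\circ)$.

The $u_i$ are regular on $\Gamma_2^\circ$ by \eqref{edges}, and so are the rhombus ratios, by Lemma \ref{hive}(i). As $\Gamma_2^\circ$ is normal, $R\subset\cO(\Gamma_2^\circ)$.

For the other inclusion, let $p^s_i$ be the columns of $P_s$ and $L_s$ their $R$-span. To check $(*)$ we may act by $N(R)^3$, and thereby replace $(A,B)$ by $(au,b)$, where $u=u_2u_3$. If $\beta_2=0$, the $F$-span of $p_\beta$ is then a coordinate hyperplane containing every column of $P_0$ except $p^0_{\beta_0+1}$. So $(*)_{\beta,0}$ holds. If $\beta_0=0$, the same reasoning, after multiplying by $P_1^{-1}$, gives $(*)_{\beta,1}$ and $(*)_{\beta,2}$. By Lemma \ref{hive}, every determinant defining $\fa_\alpha$ lies in $R\Delta_\alpha$. In particular the entries of $A$ lie in $Rd_1(A)\subset R$, and likewise for $B$. Thus $R$ contains the ring whose normalization is $\cO(\Gamma_2^\circ)$.

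It follows that $F$ is generated by the $\Delta_\alpha$ and the entries of $u_1,u_3,u_4$ above the diagonal. There are $\binom{n+2}2-1+3\binom n2=2n^2$ of these, so they are algebraically independent. Hence $R=\cO(N^3)\otimes\kk[\Sigma]$ is normal, and the claim is proved. Each $\Delta_\alpha$ lies in $R$, hence in $\Sigma$, so the toric boundary is $\prod\Delta_\alpha=0$. This is the locus $\det(AB)=0$, because the $\fa_\alpha$ are unit ideals where $AB$ is invertible. Thus $\Gamma_2^\circ=N^3\times\Spec\kk[\Sigma]$ is toroidal.

To compute the Jacobian, let $m_{jk}$ be the minor of $u$ in rows $j+1,\dots,j+k$ and the last $k$ columns. It equals $1$ if $k=0$ or $j+k=n$. Multiplying the triple $(1,au,aub)$ by $a^{-1}$, we see that
\begin{equation}\label{delta}
\Delta_{i,j,k}=\pm d_{j+k}(A)\,d_k(B)\,m_{jk}.
\end{equation}
For $k\geq1$ and $j+k<n$, the minor $m_{jk}$ is affine linear in its top left entry $u_{j+1,n-k+1}$, with coefficient $m_{j+1,k-1}$. These top left entries are exactly the coordinates of $N$, so the Jacobian matrix of the $m_{jk}$ is triangular. We get
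\[du=\pm\prod_{k=1}^{n-1}m_{0k}\cdot\bigwedge\dlog m_{jk}=\pm\frac{\kappa(AB)}{\kappa(A)\kappa(B)}\bigwedge\dlog m_{jk},\]
the second equality by \eqref{delta} with $j=0$. Also $du_2\wedge du_3=du\wedge du_3$, and \eqref{delta} is an invertible monomial change of variables between the $\Delta_\alpha$ and the $a_j,b_j,m_{jk}$. Applying \eqref{gauss} to $A$ and $B$ now gives
\[dA\wedge dB=\pm\det(AB)\,\kappa(A)\kappa(B)\kappa(AB)\,du_1\wedge du_3\wedge du_4\wedge\bigwedge\dlog\Delta_\alpha.\qedhere\]
\end{proof}

\section{Near a commuting pair}\label{commuting}
In this section we treat the coordinate axes in the plane, in terms of matrices. We will use the following form of the implicit function theorem.

\begin{lem}\label{cut}
Let $W$ be toroidal, and let $Z$ be a normal irreducible variety of dimension $\dim W-m$. Let $i:Z\to W$ be a finite morphism, with image not contained in $\partial W$, which is a closed embedding over $W\setminus\partial W$. Let $z\in Z$, and let $f_1,\dots,f_m$ be monomials near $i(z)$ such that $i^*f_j=1$ and the $\dlog f_j$ are independent in the fibre of $\Omega^1_W(\log)$ at $i(z)$. Then near $z$ the variety $Z$ is toroidal with boundary $i^{-1}(\partial W)$, and $\Omega^1_Z(\log)$ is the quotient of $i^*\Omega^1_W(\log)$ by the $\dlog f_j$.
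\end{lem}
\begin{proof}
We may assume that $W$ is affine and that the $\dlog f_j$ are independent everywhere. Let $W'$ be the normalization of $\Spec\cO(W)[f_1^{\pm1},\dots,f_m^{\pm1}]$. \'Etale locally $W'\to W$ is a base change of a birational toric morphism, so $W'$ is toroidal with the same logarithmic differentials. The map $(f_j):W'\to\gm^m$ is log smooth by the differential criterion \cite[3.12]{kato1}. Its fibre $Z'$ over $1$ is therefore toroidal of pure dimension $\dim Z$, with the stated differentials. Moreover $Z'$ is finite over $W$, since $\cO(W)[f_j^{\pm1}]/(f_j-1)$ is a quotient of $\cO(W)$. Over $W\setminus\partial W$, the variety $Z$ is a component of $Z'$. Both are normal and finite over $W$, so $Z$ is a connected component of $Z'$.
\end{proof}

One consequence is that being toroidal is local in the smooth topology. Indeed, let $W_1\to W$ be smooth and surjective, with $W_1$ toroidal for the preimage of $\partial W$. Near a given point of $W_1$, choose units $f_j$ with value $1$ that make $W_1$ \'etale over $W\times\gm^m$. The vector fields $f_j\partial/\partial f_j$ are logarithmic, so the Lemma applies to $\{f_j=1\}$, which is \'etale over $W$.

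Let $C=C_n$ be the scheme of commuting pairs $(A,B)\in\fg^2$ that admit a cyclic vector. The triples $(A,B,v)$ with $v$ cyclic form an open subscheme of $C\times\A^n$, which is the frame bundle of the tautological bundle on $(\A^2)^{[n]}$. By Fogarty's theorem \cite{fog}, $C$ is therefore smooth and irreducible of dimension $n^2+n$. Define a sheaf on $C$ by
\[\cT=\fg\big/\big([A,\fg]+[B,\fg]\big).\]
The trace pairing identifies the dual of each fibre of $\cT$ with the centralizer of $(A,B)$. This centralizer is $\kk[A,B]$, which is isomorphic to $\kk^n$ as a $\kk[A,B]$-module. Hence $\cT$ is a vector bundle of rank $n$, and multiplication by $AB$ acts on it with determinant $\det(AB)$.

Let $\hat C$ be the normalized blowup of $C$ in $\prod_\alpha\fa_\alpha(A,B)\,\fa_\alpha(B,A)$, with boundary $\det(AB)=0$.

\begin{prop}\label{torus}
The variety $\hat C$ is toroidal, and $J(\hat C/C)=(\det(AB))$.
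\end{prop}
\begin{proof}
Write points of $\fg^2\times\fg^2$ as $((A,B),(B',A'))$, and embed $C$ by $A'=A$, $B'=B$. Choose an open set in which $C$ is closed, and let $W$ be its preimage in $\Gamma_2\times\Gamma_2$. We get a finite morphism $i:\hat C\to W$ as in Lemma \ref{cut}, with $m=3n^2-n$. The two morphisms
\[\mu=(A,B,AB),\qquad\mu'=(A',B',B'A')\]
from $W$ to $\Gamma_1^3$ have the same composite $e$ with $i$. So we can form
\[\Phi=d\mu-d\mu':\ i^*T_W(-\log)\longrightarrow e^*T_{\Gamma_1^3}(-\log).\]
We claim that its cokernel $\cQ$ is isomorphic to the pullback of $\cT$.

Let $\ell_j,r_j:\fg\otimes\cO_{\hat C}\to\cQ$, $j=1,2,3$, be the maps given by the vector fields $\ell(E),r(E)$ on the three factors $\Gamma_1$. Their images generate $\cQ$. The action \eqref{action} on the two factors of $\Gamma_2\times\Gamma_2$ provides logarithmic vector fields on $W$, and applying $\Phi$ to them gives the relations
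\begin{align*}
\ell_1+\ell_3&=0,& r_1-\ell_2&=0,& r_2+r_3&=0,\\
\ell_2+\ell_3&=0,& r_2-\ell_1&=0,& r_1+r_3&=0.
\end{align*}
Thus $\ell_1=\ell_2=r_1=r_2=-\ell_3=-r_3$. This common map $\theta$ is surjective. Next, on $\Gamma_1$ the logarithmic vector fields $\ell(AE)$ and $r(EA)$ are equal, since both are $AEA$ off the boundary. Hence $\theta([A,E])=0$, and in the same way $\theta([B,E])=0$. So $\theta$ induces a surjection $\cT\to\cQ$.

Off the boundary, $\Phi$ coincides with the corresponding map before blowing up,
\[\Phi_0:\fg^4\to\fg^3,\qquad(\dot A,\dot B,\dot B',\dot A')\mapsto(\dot A-\dot A',\ \dot B-\dot B',\ \dot AB+A\dot B-\dot B'A-B\dot A').\]
On all of $C$, the kernel of $\Phi_0$ is $T_C$, and its cokernel is identified with $\cT$ by
\[q(E_1,E_2,E_3)=E_3-E_1B-AE_2.\]
In particular $\cQ$ has generic rank $n$. The kernel of $\cT\to\cQ$ is thus a torsion subsheaf of a vector bundle, and vanishes. This proves the claim, and shows that $\Phi$ has rank $m$ at every point.

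Now let $z\in\hat C$. Near $e(z)$, choose monomials $w_1,\dots,w_{3n^2}$ on $\Gamma_1^3$ such that the $\dlog w_j$ are a basis of the logarithmic differentials. The monomials $f_j=\mu^*w_j/\mu'^*w_j$ satisfy $i^*f_j=1$, and the $\dlog f_j$ span the image of the transpose of $\Phi$. So $m$ of them are independent at $i(z)$. By Lemma \ref{cut}, $\hat C$ is toroidal and $T_{\hat C}(-\log)=\ker\Phi$.

We therefore have a morphism of exact sequences of vector bundles on $\hat C$:
\[\begin{CD}
0\to T_{\hat C}(-\log)@>>> i^*T_W(-\log)@>\Phi>> e^*T_{\Gamma_1^3}(-\log)@>\theta^{-1}>>\cT\to0\\
@VVV @VVV @VVV @VVV\\
0\to T_C@>>>\fg^4@>\Phi_0>>\fg^3@>q>>\cT\to0.
\end{CD}\]
The last vertical map sends $E$ to $q(EA,0,0)=-EAB$, so its determinant is $\pm\det(AB)$. By Proposition \ref{triangle} and \eqref{gauss} respectively, the determinants of the second and third vertical maps generate the same ideal, namely
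\[\det(AB)^2\,\fk(A)^2\,\fk(B)^2\,\fk(AB)^2.\]
The alternating product of the four determinants is a unit, so $J(\hat C/C)=(\det(AB))$.
\end{proof}

\section{Incidence stratifications: general nodal curves}\label{general}
To globalize Proposition \ref{torus} we need an intrinsic description of the ideals $\fa_\alpha$. Let $M\to M'$ be a surjection of finite modules over a noetherian ring $R$. Choose a surjection $R^m\to M$, and let $L\subset L'\subset R^m$ be the kernels of the maps to $M$ and $M'$. For $0\le a\le b$, define the \emph{relative Fitting ideal} $\Fitt_{a,b}(M\to M')$ to be the ideal generated by the determinants $\det(v_1,\dots,v_m)$ with
\[v_j\in R^m\text{ for all }j,\qquad v_j\in L'\text{ for }j>a,\qquad v_j\in L\text{ for }j>b.\]
As with ordinary Fitting ideals, this does not depend on the presentation. It suffices to adjoin one generator $w$ mapping to zero, which replaces $L,L'$ by $L\oplus Rw$, $L'\oplus Rw$. Taking $v_{m+1}=w$ gives one inclusion, and expanding along the last row gives the other. The ideals clearly commute with base change. For $n\times n$ matrices and $b\leq n$,
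\begin{equation}\label{fitt}
\Fitt_{a,b}(\coker AB\to\coker A)=\fa_{a,b-a,n-b}(A,B).
\end{equation}

We also need to know how they behave under direct sums.

\begin{lem}\label{sum}
Let $R$ be a noetherian local domain containing $\kk$. Let $(A,B)$ be the direct sum of two pairs $(A',B')$, $(A'',B'')$ of square matrices over $R$ with nonzero determinants, and denote the corresponding ideals by $\fa_\alpha,\fa'_{\alpha'},\fa''_{\alpha''}$. Then
\begin{equation}\label{convolution}
\fa_\alpha=\sum_{\alpha'+\alpha''=\alpha}\fa'_{\alpha'}\fa''_{\alpha''}.
\end{equation}
If all the $\fa_\alpha$ are principal, so are all the $\fa'_{\alpha'}$ and $\fa''_{\alpha''}$.
\end{lem}
\begin{proof}
Formula \eqref{convolution} is the rule for determinants of block matrices. Next, whenever all the ideals of a pair over a local domain containing $\kk$ are principal, we may act by a general element of $G^3(\kk)$ and assume that they are generated by the $\Delta_\alpha$, as in the proof of Proposition \ref{triangle}. Then $(*)$ holds, so \eqref{convex} is available.

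We may assume that $R$ is not a field. Choose a discrete valuation $v$ whose ring dominates $R$, and put $h(\alpha)=v(\fa_\alpha)$; define $h',h''$ similarly. Given $\alpha'$, choose $\beta'$ so that $\alpha'$ is one of the $\beta'+\ep_s$. By \eqref{convex} over the valuation ring, there is a linear function $w$ on $\mathbb Z^3$ such that $h'+w$ attains its minimum at all three points $\beta'+\ep_s$. Let $h''+w$ attain its minimum at $\alpha''$, and put $\beta=\beta'+\alpha''$. By \eqref{convolution}, $h+w$ attains its minimum at all three points $\beta+\ep_s$.

Take $c_0,c_1,c_2$ as in \eqref{convex} for $(A,B)$ and $\beta$, over $R$. Both $h(\beta+\ep_s)+w(\ep_s)$ and $h(\beta+\ep_s)+v(c_s)$ are independent of $s$. After adding a multiple of $|\cdot|$ to $w$, we may thus assume $w(\ep_s)=v(c_s)$. Now
\[\Big(\sum_{\xi}c^{\xi}\fa'_{\xi}\Big)\Big(\sum_{\eta}c^{\eta}\fa''_{\eta}\Big)=\sum_\alpha c^\alpha\fa_\alpha=c^\beta R.\]
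So the first factor is an invertible fractional ideal, say $gR$. Since $\alpha'$ minimizes $h'+w$, the ideal $g^{-1}c^{\alpha'}\fa'_{\alpha'}\subset R$ has valuation zero, and is therefore the unit ideal. Hence $\fa'_{\alpha'}$ is principal. The other summand is treated symmetrically.
\end{proof}

Now let $X$ be a smooth quasi-projective surface, let $H=X^{[n]}$ with $n\geq1$, and let $\mathcal Z\subset X\times H$ be the universal subscheme. For a scheme $T$ finite over $X$, let $\cM_T$ be the direct image on $H$ of the structure sheaf of $\mathcal Z\times_XT$. For a curve $Y\subset X$, that is, an effective divisor, we give $I^j_Y$ the scheme structure defined by $\Fitt_{j-1}(\cM_Y)$. In particular $D=I^1_Y$ is a Cartier divisor, defined locally by the norm of an equation of $Y$.

Suppose that $Y$ is \emph{nodal}, meaning reduced with at worst ordinary nodes. We allow its components to be singular, so the branches at a node need not be globally distinguishable. Let $Y^\nu$ be the normalization. Take two copies of $Y^\nu$ and, for each node with preimages $p,p'$, glue $p$ on either copy to $p'$ on the other. The result is an \'etale double cover $Y^\dagger\to Y$, and the inclusion of the first copy gives a surjection $\cM_{Y^\dagger}\to\cM_{Y^\nu}$. Set
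\[\fa=\prod_{0\le a\le b\le2n}\Fitt_{a,b}(\cM_{Y^\dagger}\to\cM_{Y^\nu})\ \cdot\ \prod_{Y'}\prod_{j=1}^n\Fitt_{j-1}(\cM_{Y'}),\]
where $Y'$ runs over the unions of components of $Y$. This ideal is trivial off $D$. Let $\hat\pi:\hat H\to H$ be its normalized blowup, and $\hat D=\hat\pi^{-1}(D)_{\mathrm{red}}$.

\begin{thm}\label{main}
Let $Y$ be a curve on a smooth quasi-projective surface $X$, and let $n\geq1$.

{\rm(i)} If $Y$ is nodal, then $(\hat H,\hat D)$ is toroidal and $K_{\hat H}+\hat D=\hat\pi^*(K_H+D)$. Consequently $(H,D)$ has a log crepant resolution $\tilde H$ on which the scheme-theoretic inverse image of every stratum $I^j_{Y'}$, for $Y'$ any union of components of $Y$, is a divisor supported on the simple normal crossing divisor $\tilde D$.

{\rm(ii)} If $Y$ is not nodal, then $(H,D)$ has no log crepant resolution.
\end{thm}
\begin{proof}
(i) The first assertion is local on $H$ in the smooth topology. Let $z\in H$ be a subscheme with lengths $n_1,\dots,n_r$ at its points of support. Around each of these points choose \'etale coordinates $x,y$, defined on an \'etale neighbourhood, in which $Y$ has equation $xy$. At a point that is not a node, one or both coordinates are units. These coordinates give a common \'etale neighbourhood of $z$ and of a point of $\prod(\A^2)^{[n_i]}$. Adding frames of the tautological bundles, we obtain a variety $U$ with smooth morphisms
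\[H\longleftarrow U\longrightarrow\prod_iC_{n_i},\]
where $z$ is in the image of the first, and the second records the matrices $A_i,B_i$ of multiplication by $x,y$. On $U$, the divisor $D$ has equation $\prod\det(A_iB_i)$.

The construction of $Y^\dagger$ commutes with \'etale base change. For $Y=\{xy=0\}$ it gives two disjoint copies of $Y$, and $Y^\nu$ consists of one axis in each. Thus on $U$ the surjection $\cM_{Y^\dagger}\to\cM_{Y^\nu}$ is $\coker(\mathbf A\mathbf B)\to\coker(\mathbf A)$, where
\[(\mathbf A,\mathbf B)=\bigoplus_i\big((A_i,B_i)\oplus(B_i,A_i)\big)\]
has size $2n$. By \eqref{fitt}, its relative Fitting ideals are the $\fa_\alpha(\mathbf A,\mathbf B)$. Likewise each $\cM_{Y'}$ is locally a direct sum of cokernels of matrices $A_i$, $B_i$ or $A_iB_i$.

Let $U_1\to U$ be the pullback of $\prod\hat C_{n_i}$, which is the normalized blowup of the product of all the $\fa_\alpha(A_i,B_i)$ and $\fa_\alpha(B_i,A_i)$. By Proposition \ref{torus}, $U_1$ is toroidal and $J(U_1/U)$ is the pullback of the ideal of $D$. By \eqref{edges} and \eqref{convolution}, every factor of $\fa$ becomes on $U_1$ a sum of products of invertible ideals that are trivial off the boundary. So $\fa\cO_{U_1}$ is locally generated by monomials.

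On the other hand, the $\fa_\alpha(\mathbf A,\mathbf B)$ are invertible on $\hat H\times_HU$. By Lemma \ref{sum}, so are the ideals of all the summands. Hence $\hat H\times_HU$ maps to $U_1$, and is the normalized blowup of $U_1$ in $\fa\cO_{U_1}$. The first assertion now follows from (T1).

For the second, apply (T2) to $\hat H$. The resulting $\tilde H$ is log crepant by (T1). The ideals of the strata are factors of $\fa$, so they are already invertible on $\hat H$.

(ii) If a log crepant resolution exists, then $(H,D)$ is log canonical, because simple normal crossing pairs are. Let $p\in Y$ be neither a smooth point nor a node. At a subscheme consisting of $p$ and $n-1$ distinct points off $Y$, the pair $(H,D)$ is \'etale locally the product of $(X,Y)$ with a smooth variety. Choose coordinates at $p$ so that the quadratic part of the equation of $Y$ is a multiple, possibly zero, of $y^2$. Give $x,y$ the weights $2,3$. Then every term of the equation has weight at least $6$, so the corresponding divisor has log discrepancy at most $2+3-6<0$. This is a contradiction.
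\end{proof}

\begin{remarks}
(i) The stratified blowup itself fails at a node. Take $Y=\{xy=0\}\subset\A^2$ and $n=2$. On the chart of ideals $(x^2-sx+p,\ y-ax-b)$, put $c=as+b$. Then $xy\equiv cx-ap$, so $I^2_Y$ has ideal $(c,ap)$. Its blowup has a singular chart $ap=cv$, where the equation of $D$ becomes $c^2(p-sv+v^2)$. The proper transform of $D$ is Cartier, so blowing it up leaves the singularity in place.

(ii) If $Y$ is smooth and connected, $\hat H$ is the stratified blowup of \cite{ran}. To see this, use a single pair of coordinates around the whole support of $z$, with $x$ invertible. Then $A$ is invertible, $\fa_\alpha(A,B)=\fd_{\alpha_2}(B)$ and $\fa_\alpha(B,A)=\fd_{\alpha_1+\alpha_2}(B)$. By \eqref{convolution}, each relative Fitting ideal is a sum of terms $\fd_p(B)\fd_q(B)$, with $p=\alpha'_2$ and $q=\alpha''_1+\alpha''_2$. Every term is contained in one with $\alpha'_1$ as large as possible, and for those $p+q$ is constant. On $\hat C$, the one among them with least $|p-q|$ contains the rest. So $\hat H$ is locally modelled on $\hat C$, without further blowup.

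In the proof of Proposition \ref{torus}, $W$ is now smooth with boundary $\prod t_jt'_j=0$, where $t_j,t'_j$ are the coordinates of \S\ref{pairs} for $B,B'$. The $f_j$ can be taken to be the ratios $t_j/t'_j$ together with some units. The proof of Lemma \ref{cut} then shows that $\hat H$ is smooth, with normal crossing boundary $E_1+\dots+E_n$, where $E_l=\{t_{n+1-l}=0\}$. The stratum $I^j_Y$ pulls back to $\sum_{l\geq j}(l-j+1)E_l$.

By \cite{ran}, the stratified blowup is also smooth, with normal crossing boundary $\sum\hat I^l$. Here $\hat I^l$ is the divisor obtained by blowing up $I^l_Y$ at its general points, which are reduced subschemes. So this space is log crepant, $D$ pulls back to $\sum l\hat I^l$, and $\hat I^l$ appears on $\hat H$. Conversely, a component of $E_l$ has log discrepancy zero, multiplicity $l$ in $D$, and centre in $I^l_Y$, so it must be a component of $\hat I^l$. The two spaces are thus isomorphic in codimension one. For $0<c_1\ll\dots\ll c_n$, the divisor $-\sum c_lE_l$ is ample over $H$ on both, so they are isomorphic.

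(iii) For singular nodal $Y$ we do not claim that $\tilde H\to H$ is a sequence of blowups with smooth centres. For curves with worse singularities, Theorem \ref{main} rules out a log crepant resolution, and we do not know an explicit resolution of any other kind.
\end{remarks}

Finally, let $\Pi$ be a Poisson structure on a smooth complex projective surface $S$, and let $\Pi^{[n]}$ be the Poisson structure it induces on $S^{[n]}$ \cite{bea,bot}. When $\Pi$ vanishes on a smooth curve, the following is due to Ran \cite{ran,ran-poisson}.

\begin{cor}\label{poisson}
Suppose that the zero divisor $Y$ of $\Pi$ is nodal. Then $\Pi^{[n]}$ lifts to a Poisson structure on $\tilde H$, which induces an isomorphism
\[\Omega^1_{\tilde H}(\log\tilde D)\xrightarrow{\ \sim\ }T_{\tilde H}(-\log\tilde D).\]
In particular, $(S\setminus Y)^{[n]}$ has a smooth projective compactification whose boundary is an anticanonical divisor with simple normal crossings.
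\end{cor}
\begin{proof}
On $(S\setminus Y)^{[n]}=\tilde H\setminus\tilde D$, the inverse of $\Pi^{[n]}$ is a symplectic form $\sigma$. Its pullback under the rational map $S^n\dashrightarrow\tilde H$ is the sum of the forms $\Pi^{-1}$ on the factors, which is logarithmic along $Y_n=\bigcup\mathrm{pr}_i^{-1}(Y)$. Resolve this map by a smooth projective variety $S'$ on which the preimage of $Y_n$ has normal crossings. This is also the preimage of $\tilde D$, as both come from the symmetric product. The pullback of $\sigma$ to $S'$ is logarithmic. Over a general point of any component of $\tilde D$, the map $S'\to\tilde H$ has the form $(z_1,z_2,\dots)\mapsto(z_1^e,z_2,\dots)$, and so it takes a basis of logarithmic forms to another such basis. Hence $\sigma$ is logarithmic along $\tilde D$.

The Pfaffian divisor of $\Pi^{[n]}$ is exactly $D$. Indeed, this is clear off $D$ and on the locus of reduced subschemes, and these two open sets cover $H$ up to codimension two. So $\sigma^n$ generates $\cO(K_H+D)$. By Theorem \ref{main} it also generates $\cO(K_{\tilde H}+\tilde D)$. Thus $\sigma$ is nondegenerate as a logarithmic form, and its inverse is the required lift.
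\end{proof}

\end{document}
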